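\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Directed transport with closely spaced kicks: exact currents with and without dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical double $\delta$--kicked ratchet at large kick strength $k$ and bounded $k\xi$, where $\xi$ is the delay between the two kicks of a pair. We prove that, for a number of kicks growing as a power of $k$, the momentum of the deterministic map has asymptotically the law of a Markov chain. This allows all kick correlations to be summed, and gives the limiting values of the saturated current and of the diffusion constant, in closed form when $k\xi$ is small. With dissipation we obtain the current reached after relaxation, which earlier estimates left undetermined. In the cellular regime it is of order $1/\xi$, and is the logarithmic derivative of a theta function.
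\end{abstract}

\maketitle

\section{Introduction}

Chaotic maps on a cylinder spread momentum much as a random walk does, and the corrections to this picture are usually organized as a series of correlations between kicks \cite{RW}. When the space and time symmetries of the driving are broken \cite{Flach}, the same correlations may produce a mean momentum without an applied force, a deterministic form of the ratchet effect \cite{Reimann,Schanz,Mont}. The series is useful when a few terms dominate, and much less so when correlations of every range matter.

The latter happens for a rotor kicked by pairs of close pulses, a system realized with cold atoms in \cite{Jones}. Its phase space splits into momentum cells with slowly permeable walls. Stocklin and Monteiro \cite{SM} summed some families of correlations and found an approximate diffusion constant that never exceeds the quasi linear one. For small $k\xi$ they observed numerically a law $D\propto k^3\xi$, which their expansion could not reproduce. A phase shift between the two pulses turns the system into a ratchet \cite{Carlo}. Cavallasca, Artuso and Casati \cite{CAC} estimated its first two moments, keeping two harmonics in the phase shift. With dissipation they observed a stationary current. Their estimate of that current excludes the cellular regime and decays to zero with time, and they left the asymptotic value as an open problem.

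Here we determine these quantities, with proofs, when $k$ is large and $k\xi$ is bounded. The dynamics is deterministic, and the results hold in a window of times that extends far beyond the relaxation time and grows as a power of $k$. We make no claim about the limit of infinite time at fixed $k$ without noise, where accelerator modes \cite{KRW} or attracting cycles \cite{Feudel} may take over.

\subsection{The model}

One period of the system of \cite{CAC} consists of the two steps
\[
\begin{aligned}
p'&=\gamma p+k\sin\theta, & \theta'&=\theta+\xi p',\\
p''&=\gamma p'+k\sin(\theta'-\phi), & \theta''&=\theta'+(1-\xi)p'',
\end{aligned}
\]
where $0<\xi\le1/2$ and $0\le\gamma\le1$. The Hamiltonian case is $\gamma=1$. Put
\[
u=\xi p,\qquad \kappa=k\xi,\qquad \Lambda=(1-\xi)/\xi ,
\]
and let $n$ count pairs of kicks. The map becomes
\begin{equation}\label{map}
u_{n+1}=F(\theta_n,u_n),\qquad
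\theta_{n+1}=\theta_n+\gamma u_n+\kappa\sin\theta_n+\Lambda u_{n+1},
\end{equation}
with
\[
F(\theta,u)=\gamma^2u+\gamma\kappa\sin\theta+\kappa\sin(\theta+\gamma u+\kappa\sin\theta-\phi).
\]
As in \cite{CAC}, $p_0$ is fixed and $\theta_0$ is uniform on the circle. The corresponding average is written $\langle\cdot\rangle$.

We compare (\ref{map}) with the Markov chain
\begin{equation}\label{chain}
U_{n+1}=F(\Theta_n,U_n),\qquad U_0=u_0,
\end{equation}
where the $\Theta_n$ are independent uniform angles. Its expectation is $\E$ and its transition operator is $P$. The chain itself is not new: it amounts to neglecting correlations across the long flight, as is done in \cite{SM} and in the random phase model of \cite{Wang}.

\subsection{Transport}

The first result justifies this approximation.

\begin{theorem}\label{t1}
For every $K$ there are $\alpha,C>0$ such that, for $0<\kappa\le K$ and all $\gamma,\phi,p_0,n$, the laws of $u_n$ and $U_n$ differ in total variation by at most $Cn\epsilon$, where
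\[
\epsilon=(k^2\xi)^{-\alpha}.
\]
If $\kappa$ is sufficiently small and $1-\gamma\le\kappa^2$, one may take $\alpha=1/3$.
\end{theorem}

In the Hamiltonian case both moments are governed by one symmetric matrix of Bessel functions,
\begin{equation}\label{A}
A_{lm}=(-1)^{l-m}J_{l-m}(l\kappa)J_{l-m}(m\kappa)-J_{l+m}(l\kappa)J_{l+m}(m\kappa),\qquad l,m\ge1 .
\end{equation}

\begin{theorem}\label{t2}
Let $\gamma=1$ and fix $\kappa>0$. The operator $I-A$ is positive and invertible on $\ell^2$. Let $x=(I-A)^{-1}(1,0,0,\dots)^T$ and
\begin{equation}\label{chiD}
\chi(v)=-\kappa J_1(\kappa)\sum_{m\ge1}x_m\sin mv,\qquad
D=\frac{k^2}{4}\left[1-J_1(\kappa)^2x_1\right].
\end{equation}
The series is the Fourier series of a continuous function, and for some $c>0$, uniformly in $p_0$ and $\phi$,
\begin{align*}
\xi\langle p_n-p_0\rangle&=\chi(\xi p_0-\phi)+O(e^{-cn}+n^2k^{-\alpha}),\\
\xi^2\Var p_n&=4\xi^2Dn+O(1+n^3k^{-\alpha}).
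\end{align*}
Moreover $0<D\le k^2/4$, with equality exactly when $J_1(\kappa)=0$.
\end{theorem}

The one kick term of order $k$ in \cite{CAC}, and the diffusion formula of \cite{SM}, both correspond to the approximation $x_1\simeq1/(1-J_0(\kappa)^2)$.

For small $\kappa$ the cells are the intervals $|u-c_m|<\pi$, with centers $c_m=\phi+2\pi m$. They are separated by walls at $a_m=c_m+\pi$. We shall let $k,\xi,n$ vary so that
\begin{equation}\label{W}
\kappa\to0,\qquad n^3\kappa^2(k^2\xi)^{-1/3}\to0 .
\end{equation}
For instance, if $\xi=k^{-1-a}$ with $0<a<1/22$, then (\ref{W}) allows $n$ to exceed the time $\kappa^{-3}$ needed to cross a wall by a power of $k$.

\begin{theorem}\label{t3}
Let $\gamma=1$. As $\kappa\to0$, uniformly for $|v|<\pi$,
\begin{equation}\label{closed}
v+\chi(v)=2\arctan\Big(\frac{\kappa}{4}\tan\frac v2\Big)+O\Big(\kappa\log\frac1\kappa\Big),
\qquad D=\frac{k^3\xi}{8}\,\big(1+O(\kappa)\big).
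\end{equation}
Under (\ref{W}), uniformly in $p_0$ and $\phi$,
\[
\xi\langle p_n-p_0\rangle-\chi(\xi p_0-\phi)\to0\quad\text{if }\ \frac{n\kappa^2}{\log(1/\kappa)}\to\infty,
\qquad
\frac{\Var p_n}{4Dn}\to1\quad\text{if }\ n\kappa^3\to\infty .
\]
\end{theorem}

The mean momentum thus moves to the center of the initial cell, and (\ref{closed}) gives the profile of the steps in the staircase observed in \cite{CAC}. The approximation $x_1\simeq1/(1-J_0^2)$ fails in this limit. It gives half of the first harmonic of $\chi$, and $D\to k^2/8$.

The dissipative results, Theorems \ref{t4} and \ref{t5}, are stated in Sec.~\ref{s:diss}. The main one is that, for $1-\gamma=\beta\kappa^3/4$ with $\beta>0$, under (\ref{W}) and when $n\kappa^3\to\infty$,
\begin{equation}\label{theta}
\xi\langle p_n\rangle\ \to\
\frac{\sum_m c_me^{-\beta c_m^2}}{\sum_m e^{-\beta c_m^2}}
=\frac{\sin\phi}{2\beta}\sum_{j\ge1}\frac1{\cos\phi+\cosh\frac{2j-1}{4\beta}} .
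\end{equation}

\section{Estimates for the moments}\label{s:mom}

We remove the correlations across the long flight by following curves in phase space. This is the method of standard pairs, applied to the standard map at large parameter in \cite{Blum,BDZ}. Here the critical points of the kick depend on the momentum and may be degenerate, and we need an estimate in total variation. In the proof of Theorem~\ref{t1}, constants depend only on $K$.

Fix $u$, and set
\[
v=\gamma u-\phi,\qquad S=\kappa\big(|\gamma+e^{iv}|+\kappa\big),\qquad q(\theta)=\partial_\theta F(\theta,u)/S .
\]

\begin{lemma}\label{l1}
There is an integer $d\ge1$ such that, for $0<\delta<1$, the set $\{|q|<\delta\}$ has measure at most $C\delta^{1/d}$ in a period. Its complement consists of at most $C$ intervals on which $q$ is monotone. If $\kappa$ is small and $1-\gamma\le\kappa^2$, one may take $d=2$.
\end{lemma}

\begin{proof}
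Uniformly on the strip $|\operatorname{Im}\theta|\le1$,
\[
q(\theta)=\frac{\gamma\cos\theta+\cos(\theta+v)+\kappa\cos(2\theta+v)}{|\gamma+e^{iv}|+\kappa}+O(\kappa).
\]
The functions $q$ therefore form a normal family. Its closure adds only the polynomials $\operatorname{Re}(z_1e^{i\theta}+z_2e^{2i\theta})$ with $|z_1|+|z_2|=1$, obtained as $\kappa\to0$. No member of the closure vanishes identically, since for $\kappa>0$ the function $\sin(\theta+v+\kappa\sin\theta)$ grows faster than exponentially along the imaginary axis. All members have zero mean, so none is constant.

By compactness, $q'$ has a bounded number of zeros in a period, and $\sum_{j=0}^d|q^{(j)}|\ge c>0$ for some $d$. Split the period into boundedly many intervals, on each of which one of these derivatives is bounded away from zero. The measure estimate follows from the sublevel lemma \cite{CCW}: if $|q^{(j)}|\ge c$ on an interval and $j\ge1$, then $|q|<\delta$ on a subset of measure at most $C_j(\delta/c)^{1/j}$.

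Suppose $\kappa\to0$ with $1-\gamma\le\kappa^2$. A limit with $z_2=0$ has simple zeros. If $z_2\ne0$, then $e^{iv}=-1+O(\kappa)$ and $\operatorname{Re}(\gamma+e^{iv})=O(\kappa^2)$, so the limit is $a\sin\theta+b\cos2\theta$ with $b\neq0$. At a point where $q=q''=0$ we get $\cos2\theta=0$, then $a=0$, and then $q'\ne0$. Hence $d=2$ works.
\end{proof}

\begin{lemma}\label{l2}
Let $y,\tilde y$ be $C^1$ on an interval $J$ of length at most $2\pi$, with $y'$ monotone and $|y'|\ge\delta$. Suppose that $|\tilde y-y|\le s$ and $|\tilde y'-y'|\le s$, where $s\le\delta/2$. Let $\rho,\tilde\rho$ be the densities on $\mathbb R$ of the images of $d\theta|_J$ under $y,\tilde y$. Then $\rho$ has variation at most $2/\delta$, and $\|\tilde\rho-\rho\|_1\le11s/\delta$.
\end{lemma}

\begin{proof}
The density $\rho$ is monotone on its support and bounded by $1/\delta$, which gives the first claim. Let $o(z)$ be the oscillation of $\rho$ on $[z-s,z+s]$, so that $\int o(z)\,dz\le4s/\delta$. At $z=\tilde y(\theta)$ we have
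\[
|\tilde\rho(z)-\rho(y(\theta))|\le(s/\delta)\tilde\rho(z),\qquad |\rho(y(\theta))-\rho(z)|\le o(z).
\]
A point of $y(J)\setminus\tilde y(J)$ is within $s$ of an endpoint of $y(J)$, so $\rho(z)\le o(z)$ almost everywhere on that set. Integration gives the bound $(2\pi+4)s/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Call \emph{flat} the probability $d\theta/2\pi$ on a $C^1$ graph $u=\psi(\theta)$ over an interval of length $2\pi$, with $|\psi'|\le2/\Lambda$. The initial distribution is flat. Let $\alpha=1/(d+1)$. We claim that, for every flat measure and every value $\bar u$ of $\psi$,
\begin{itemize}
\item[(a)] the law of $u_1$ is within $C\epsilon$ of $P(\bar u,\cdot)$;
\item[(b)] the law of $(\theta_1,u_1)$ is within $C\epsilon$ of a mixture of flat measures.
\end{itemize}
Take $S$ and $q$ at $\bar u$, and put $\lambda=\Lambda S\ge k^2\xi/2$. We may assume that $k^2\xi$ is large, as otherwise the claims are trivial. Along the graph define
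\[
y=\frac{F(\theta,\bar u)}S,\qquad y_1=\frac{u_1(\theta)}S,\qquad y_2=\frac{\theta_1(\theta)-\text{const}}\lambda ,
\]
with $\theta_1$ lifted to $\mathbb R$. Then $y'=q$. Since $|\psi-\bar u|\le4\pi/\Lambda$, equation (\ref{map}) shows that $y_1$ and $y_2$ are within $s=C/\lambda$ of $y$ in $C^1$, for a suitable choice of the constant. Choose $\delta=\lambda^{-d/(d+1)}$. Then $s\le\delta/4$ and
\[
\delta^{1/d}=(\lambda\delta)^{-1}\le C\epsilon .
\]
Discard the set $\{|q|<\delta\}$, and let $J$ be one of the remaining intervals of Lemma~\ref{l1}. Lemma~\ref{l2}, applied to $y_1$ on each $J$, gives (a).

The image of the graph over $J$ is again a graph, with slope
\[
\Big|\frac{du_1}{d\theta_1}\Big|=\frac1\Lambda\Big|\frac{y_1'}{y_2'}\Big|\le\frac{5}{3\Lambda}.
\]
Cut $y_2(J)$ into pieces of length $2\pi/\lambda$, each of which is a full turn of $\theta_1$. The incomplete last piece has mass at most $C/(\lambda\delta)$. On each full piece, replace the density of $y_2$ by the mean of $\rho$ over that piece. By Lemma~\ref{l2} the total cost is at most $11s/\delta+(2\pi/\lambda)(2/\delta)\le C\epsilon$. After normalization, this proves (b).

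Let $e_n$ be the largest distance between the law of $u_n$ and $P^n(\bar u,\cdot)$, over all flat measures and all values $\bar u$ on them. By (a), $e_1\le C\epsilon$. By (b), the law of $u_{n+1}$ is within $C\epsilon+e_n$ of $\nu P^n$, where $\nu$ is the momentum marginal of the mixture. By (a) and (b), $\nu$ is within $C\epsilon$ of $P(\bar u,\cdot)$. Hence $e_{n+1}\le e_n+C\epsilon$.
\end{proof}

Both processes satisfy $|u_n-\gamma^{2n}u_0|\le2\kappa n$. Their first and second moments about $\gamma^{2n}u_0$ therefore differ by
\begin{equation}\label{transfer}
O(\kappa n^2\epsilon)\qquad\text{and}\qquad O(\kappa^2n^3\epsilon)
\end{equation}
respectively. From now on it suffices to study the chain, for which we record three facts.

\textit{i.) Fourier form.} Two applications of the Jacobi--Anger expansion give
\begin{equation}\label{four}
Pe^{isu}=\sum_le^{-il\phi}J_l(s\kappa)J_{-l}\big((\gamma s+l)\kappa\big)e^{i\gamma(\gamma s+l)u}.
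\end{equation}
Direct averaging of $F$ gives
\begin{equation}\label{drift}
Pu=\gamma^2u-\kappa J_1(\kappa)\sin(\gamma u-\phi).
\end{equation}

\textit{ii.) Mixing at fixed $\kappa$ and $\gamma$.} Put $\omega(\theta)=\gamma u-\phi+\kappa\sin\theta$. The function
\[
(F-\gamma^2u)/\kappa=\gamma\sin\theta+\sin(\theta+\omega)
\]
takes both signs. For $\gamma<1$ this holds because the second term reaches $\pm1$. For $\gamma=1$ the function equals $2\sin(\theta+\omega/2)\cos(\omega/2)$, and the first factor changes sign at some $\theta_*$. If the second factor also vanishes there, then $\cos\theta_*=0$. In that case $\omega$ is even about $\theta_*$, so the second factor does not change sign.

By compactness in $\gamma u-\phi$ modulo $2\pi$, and since $\partial_\theta F$ is bounded, there are $r,c>0$ with
\begin{equation}\label{minor}
P(u,du')\ge c\,du'\qquad\text{for }|u'-\gamma^2u|\le r .
\end{equation}
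Iteration of (\ref{minor}) gives Doeblin's condition on the circle if $\gamma=1$. If $\gamma<1$, it gives the condition on each invariant interval $|u|\le R$ with $R\ge\kappa/(1-\gamma)$. In both cases the chain converges exponentially in total variation to a unique invariant law, uniformly in the starting point.

\textit{iii.) Area.} The map $(\theta,u)\mapsto(\theta',F)$ has Jacobian $\gamma^2$, so the chain multiplies Lebesgue measure by $\gamma^{-2}$. For $\gamma=1$, the map $(\theta,u)\mapsto(\phi-\theta',F)$ is an area preserving involution: reversing the angle undoes the second kick and then the first. Hence the chain is reversible with respect to Lebesgue measure.

\subsection{The current}

Let $\gamma=1$ and $v=u-\phi$, and write $\overline g$ for the mean of $g$ over a period. By (\ref{drift}), the mean increment is $b(v)=-\kappa J_1(\kappa)\sin v$. By \textit{ii.)} and \textit{iii.)}, the series $\chi=\sum_{j\ge0}P^jb$ converges uniformly to a continuous function with zero mean. It satisfies $(I-P)\chi=b$, and
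\begin{equation}\label{mean}
\E U_n-u_0=\chi(v_0)-P^n\chi(v_0)=\chi(v_0)+O(e^{-cn}).
\end{equation}
Equation (\ref{four}) reads
\[
Pe^{imv}=\sum_lJ_{l-m}(m\kappa)J_{m-l}(l\kappa)e^{ilv},
\]
so $A$ is the matrix of $P$ in the basis $\sin mv$. The operator $P$ is self-adjoint, and it contracts bounded functions with zero mean at an exponential rate. The spectrum of $A$ thus lies in $[-e^{-c},e^{-c}]$, and $\chi$ is given by (\ref{chiD}). Together with (\ref{transfer}), this proves the statements on the current in Theorem~\ref{t2}.

We turn to small $\kappa$. The next two lemmas allow for a damping $\gamma=1-\beta\kappa^3/4$ with fixed $\beta\ge0$, since we shall need them again. Keep $v=u-\phi$, and define
\[
w(u)^2=\cos^2(v/2)+\kappa^2/16 .
\]
Note that $w\ge\kappa/4$, $|w'|\le1/2$ and $|w''|\le C/w$. Over a period,
\begin{equation}\label{wint}
\int\frac{du}{w}\le C\log\frac1\kappa,\qquad
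\int\frac{du}{w^2}=\frac{2\pi}{Z_0},\qquad
Z_0=\frac\kappa4\sqrt{1+\frac{\kappa^2}{16}} .
\end{equation}

\begin{lemma}\label{l3}
Let $u$ range over a bounded set, or over $\mathbb R$ if $\beta=0$. The increment $\Delta=F(\Theta,u)-u$ satisfies
\begin{equation}\label{incr}
|\Delta|\le C\kappa w,\qquad
\E\Delta=\kappa^2(w^2)'-\tfrac12\beta\kappa^3u+O(\kappa^3w),\qquad
\E\Delta^2=2\kappa^2w^2\big(1+O(\kappa)\big).
\end{equation}
Consequently, if $f'=Z/w^2$ with $Z\in C^2$, then
\begin{equation}\label{gen}
(P-I)f=\kappa^2\Big(Z'-\frac{\beta\kappa u}{2w^2}Z\Big)+O\Big(\frac{\kappa^3Z_*}{w}\Big),
\end{equation}
where $Z_*$ is the maximum of $|Z|+w|Z'|+w^2|Z''|$ within distance $C\kappa w(u)$ of $u$.
\end{lemma}

\begin{proof}
For $\beta=0$,
\[
\Delta=2\kappa\cos\frac v2\,\sin\Big(\Theta+\frac v2\Big)+\frac{\kappa^2}2\big[\sin(2\Theta+v)-\sin v\big]+O(\kappa^3).
\]
The two displayed terms are orthogonal, so $\E\Delta^2=2\kappa^2w^2+O(\kappa^4w)$. By (\ref{drift}), $\E\Delta=\kappa^2(w^2)'+O(\kappa^4)$. The damping adds $-\beta\kappa^3u/2+O(\kappa^4)$ to $\Delta$. Since $\kappa\le4w$, (\ref{incr}) follows.

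During one step $w$ changes by a factor $1+O(\kappa)$, and $|f^{(j)}|\le CZ_*w^{-1-j}$ for $j=1,2,3$. Taylor's formula now gives (\ref{gen}).
\end{proof}

For $\kappa<\gamma$ we have $\partial_uF>0$. When the same angles $\Theta_j$ are used for all starting points, $U_n(u)$ is therefore an increasing function of $u$. We call this property monotonicity.

\begin{lemma}\label{l4}
Let $I$ be a compact interval inside a cell. Let $d_{\kappa,T}$ be the largest uniform distance, over starting points in $I$, between the distribution function of $U_{\lfloor T/\kappa^2\rfloor}$ and that of the uniform law on the cell. Then $\lim_{T\to\infty}\limsup_{\kappa\to0}d_{\kappa,T}=0$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to start from the two endpoints of $I$. Take the cell $|v|<\pi$; the others are treated in the same way. By (\ref{incr}), the steps tend to zero, and $\kappa^{-2}\E\Delta$ and $\kappa^{-2}\E\Delta^2$ converge locally uniformly to $-\frac12\sin v$ and $2\cos^2(v/2)$. The standard diffusion approximation \cite{SV} shows that $U_{\lfloor T/\kappa^2\rfloor}-\phi$ converges in law to the solution of
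\[
dX=-\tfrac12\sin X\,dT+\sqrt2\cos(X/2)\,dW,
\]
an equation with Lipschitz coefficients. On $(-\pi,\pi)$ this diffusion has scale function $\tan(X/2)$, which is unbounded at both ends, and its speed measure is a multiple of Lebesgue measure. It is thus positive recurrent, and its law converges to the uniform one \cite{Kall}.
\end{proof}

Return to $\gamma=1$. The function $H(u)=u+\chi(u-\phi)$ satisfies $PH=H$. It is the limit of the increasing functions $H_n(u)=\E U_n(u)$, and each of these gains $2\pi$ over a period. Define also
\[
h(u)=\phi+\int_\phi^u\frac{Z_0}{w^2}
=\phi+2\arctan\Big(\frac{\kappa}{\sqrt{16+\kappa^2}}\tan\frac v2\Big),
\]
the last form being valid for $|v|<\pi$. Both $H-u$ and $h-u$ are periodic with zero mean. By (\ref{gen}),
\begin{equation}\label{res}
(P-I)h=O(\kappa^4/w)=O(\kappa^3).
\end{equation}

Since $H$ is increasing, there is $u_*\in[\phi-1,\phi+1]$ such that $H$ varies by $O(\kappa)$ on $[u_*-2\kappa,u_*+2\kappa]$. The same is true of $h$. Start the chain in $[u_*,u_*+2\pi]$, and let $\tau$ be the exit time from this interval.

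On the interval, and within $2\kappa$ of it, we have $|u-a_0|\le Cw$. Apply (\ref{gen}) with $Z=u-a_0$ and $f(a_0)=0$. Then $0\le f\le C\log(1/\kappa)$ and $(P-I)f=\kappa^2+O(\kappa^3)$. Optional stopping yields
\begin{equation}\label{tau}
\E\tau\le C\kappa^{-2}\log(1/\kappa).
\end{equation}
The point $U_\tau$ is within $2\kappa$ of $u_*$ or of $u_*+2\pi$. Using optional stopping again, with (\ref{res}) and the periodicity of $H-h$, we get
\[
(H-h)(u)=\E(H-h)(U_\tau)+O(\kappa^3\E\tau)=(H-h)(u_*)+O\big(\kappa\log(1/\kappa)\big).
\]
As $H-h$ has zero mean,
\begin{equation}\label{Hh}
\|H-h\|_\infty\le C\kappa\log(1/\kappa).
\end{equation}
This is the first formula in (\ref{closed}), because replacing $\sqrt{16+\kappa^2}$ by $4$ changes $h$ by $O(\kappa^2)$.

It remains to control the time of saturation. For every $N$, the periodic function $P^N\chi=H-H_N$ has zero mean and variation at most $4\pi$ over a period. Integration by parts gives
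\[
|P^n\chi(u)|\le Cd_{\kappa,T}\qquad\text{for all }u\in I,\ n\ge\lfloor T/\kappa^2\rfloor .
\]
For an arbitrary starting point, $U_\tau$ lies in a fixed compact part of a cell. If $n\kappa^2/\log(1/\kappa)\to\infty$, then (\ref{tau}) shows that $\tau\le n/2$ with probability tending to one. The strong Markov property and Lemma~\ref{l4} give $\|P^n\chi\|_\infty\to0$. With (\ref{mean}) and (\ref{transfer}), this proves the statements on the current in Theorem~\ref{t3}.

\subsection{Diffusion}

We use the variational structure of reversible chains \cite{KV}. For functions whose increments over a period are constant, let
\[
\cE(f,g)=\E\big[(f(U_1)-f(U_0))(g(U_1)-g(U_0))\big],
\]
with $U_0$ uniform on a period. If $g$ is periodic, the involution of \textit{iii.)} gives
\begin{equation}\label{dir}
\cE(f,g)=-2\,\overline{g\,(P-I)f}.
\end{equation}
In particular $\cE(H,g)=0$ for periodic $g$. When $U_0$ is uniform the two kicks are uncorrelated, so $\cE(u,u)=\kappa^2$. Therefore
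\[
\sigma^2:=\cE(H,H)=\cE(H,u)=\kappa^2-2\,\overline{\chi b}
=\kappa^2\big[1-J_1(\kappa)^2x_1\big]=4\xi^2D .
\]
Positivity of $I-A$ gives $x_1>0$, which proves the upper bound on $D$ and the condition for equality. If $\sigma$ vanished, (\ref{minor}) would force the continuous function $H$ to be constant. This is impossible, since $H$ gains $2\pi$ over a period.

The process $N_n=H(U_n)-H(U_0)$ is a martingale with bounded increments. Their conditional variance is a bounded periodic function of the current position, with mean $\sigma^2$. Exponential mixing gives $\E N_n^2=n\sigma^2+O(1)$, and also
\[
\E\big[N_n\,\chi(U_n-\phi)\big]=\sum_{j=1}^n\E\big[(N_j-N_{j-1})\,(P^{n-j}\chi)(U_j-\phi)\big]=O(1).
\]
Since $U_n=H(U_0)+N_n-\chi(U_n-\phi)$, we obtain $\Var U_n=n\sigma^2+O(1)$. With (\ref{transfer}), the proof of Theorem~\ref{t2} is complete.

Formula (\ref{chiD}) can be evaluated by truncation. Indeed
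\[
x_1=\sup_{z\in\ell^2}\big[2z_1-z\cdot(I-A)z\big],
\]
so the finite truncations of $A$ give upper bounds that decrease to $D$. The first is
\[
D\le\frac{k^2}4\Big[1-\frac{J_1(\kappa)^2}{1-J_0(\kappa)^2+J_2(\kappa)^2}\Big].
\]
It differs from the approximate formula of \cite{SM} only by the term $J_2^2$.

For small $\kappa$, the derivative $h'$ changes by a factor $1+O(\kappa)$ during a step. Since $w^2h'=Z_0$ and $\overline{h'}=1$, equation (\ref{incr}) gives
\[
\cE(h,h)=\big(1+O(\kappa)\big)\,2\kappa^2\,\overline{w^2h'^2}=\tfrac12\kappa^3+O(\kappa^4).
\]
This is the familiar harmonic mean of a local diffusivity \cite{LJ}. By (\ref{dir}), (\ref{res}), (\ref{Hh}) and (\ref{wint}),
\[
\sigma^2=\cE(H,h)=\cE(h,h)-2\,\overline{(H-h)(P-I)h}=\tfrac12\kappa^3+O(\kappa^4),
\]
which is the second formula in (\ref{closed}).

Finally we need a variance estimate that is uniform in $\kappa$. If $U_0$ is uniform on a period, then $\E N_n^2=n\sigma^2$ exactly. By monotonicity and periodicity, the displacements $U_n(u)-u$ from any two starting points differ by at most $2\pi$, and $|H-u|\le2\pi$. From every starting point, $U_n-u_0$ therefore has $L^2$ norm $\sqrt{n\sigma^2}+O(1)$ and mean $O(1)$. Hence $\Var U_n/(n\sigma^2)\to1$ when $n\kappa^3\to\infty$. With (\ref{transfer}), this completes the proof of Theorem~\ref{t3}.

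\section{Dissipation}\label{s:diss}

We first keep the damping fixed.

\begin{theorem}\label{t4}
Fix $\kappa>0$, $\gamma<1$ and $\phi$. The chain (\ref{chain}) has a unique invariant law $\mu$, supported in $|u|\le\kappa/(1-\gamma)$. For bounded $\xi p_0$, the mean and variance of $\xi p_n$ equal those of $\mu$ up to $O(e^{-cn}+nk^{-\alpha})$. The mean of $\mu$ is
\begin{equation}\label{fixed}
u_\infty=\frac{\kappa J_1(\kappa)}{1-\gamma^2}\int\sin(\phi-\gamma u)\,d\mu(u).
\end{equation}
\end{theorem}

\begin{proof}
Both processes remain in an interval $|u|\le R$, for any $R\ge\max\{|u_0|,\kappa/(1-\gamma)\}$. The convergence then follows from Theorem~\ref{t1} and \textit{ii.)} of Sec.~\ref{s:mom}. Averaging (\ref{drift}) over $\mu$ gives (\ref{fixed}).
\end{proof}

The integral in (\ref{fixed}) is obtained by iterating (\ref{four}) from $s=\gamma$, and the iteration converges exponentially. The current of order $k$ vanishes at the zeros of $J_1(k\xi)$, whatever $\gamma$ and $\phi$ are. For small $\kappa$, the bound on the support gives $u_\infty=\kappa^2\sin\phi/[2(1-\gamma^2)]+O(\kappa^3)$, so this current does not vanish in general.

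A vanishingly small noise removes the restriction on time. Add to $\theta$, after each pair of kicks, an independent variable uniform on $[-s,s]$, with $s\le\pi$. Conditionally on the past, the state is then uniform on a horizontal segment. The proof of claim (b), restricted to that segment, shows that its image is within $C\epsilon/s$ of a mixture of flat measures. Later noise only translates flat measures. Restarting the argument $O(\log k)$ steps before time $n$, we find
\[
|\xi\langle p_n\rangle-u_\infty|\le C(\log k+1/s)\,k^{-\alpha}\qquad\text{for all }n\ge C\log k .
\]

We now return to the noiseless map and consider the cellular regime. Let $B(z)=z/(e^z-1)$, with $B(0)=1$. Let $M_t$ be the birth and death process on $\mathbb Z$ with rates
\begin{equation}\label{rates}
\Gamma_{m\to m\pm1}=\frac1{16\pi^2}\,B\big(\beta(c_{m\pm1}^2-c_m^2)\big).
\end{equation}
These rates have the same form as the tunnelling rates of a single electron box \cite{box}, with $\phi$ in the role of the gate charge. They grow at most linearly, so the process does not explode. For $\beta>0$ it is reversible, with invariant law $\pi_m\propto e^{-\beta c_m^2}$, because $B(-z)=e^zB(z)$. Let $Y$ be uniform on $(-\pi,\pi)$ and independent of $M$.

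\begin{theorem}\label{t5}
Fix $\beta\ge0$, $\phi$, and $u_0=\xi p_0$ inside the cell $m_0$. Let $\gamma=1-\beta\kappa^3/4$ and assume (\ref{W}).

(1) If $n\kappa^3\to t\in(0,\infty)$, then $\xi p_n$ converges in law, and with its first two moments, to $c_{M_t}+Y$, where $M_0=m_0$.

(2) If $\beta>0$ and $n\kappa^3\to\infty$, the same holds with $M_t$ replaced by a variable of law $(\pi_m)$. In particular the current is given by (\ref{theta}).
\end{theorem}

\begin{proof}
By Theorem~\ref{t1} and (\ref{transfer}), it is enough to treat the chain.

\textit{Tails.} Take a smooth $z\ge0$ with $z=0$ for $u\le1$ and $z=e^u$ for $u\ge2$, and put
\[
V(u)=1+\int_{-\infty}^u\frac{\kappa z}{w^2}.
\]
By (\ref{wint}), $V$ is comparable to $1+e^u$, uniformly in $\kappa$. Let $F_1$ and $P_1$ refer to $\gamma=1$. Lemma~\ref{l3} with $\beta=0$ gives $P_1V\le(1+C\kappa^3)V$. For $u\ge1/2$ we have
\[
F-F_1\le(1-\gamma)\big[\kappa+\kappa u-(1+\gamma)u\big]\le0 .
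\]
For $u<1/2$ we have $F\le1$, so $V(F)=V(u)$. As $V$ is nondecreasing, $PV\le(1+C\kappa^3)V$ everywhere. Using also the symmetry $(\theta,u,\phi)\to-(\theta,u,\phi)$, we obtain
\begin{equation}\label{tail}
\E e^{|U_n|}\le Ce^{C\kappa^3n}e^{|u_0|}.
\end{equation}
In (1) it thus suffices to prove convergence in law.

\textit{Distribution within a cell.} For the moment let $U_0$ be uniform on a fixed small interval inside the cell $m_0$. By \textit{iii.)} of Sec.~\ref{s:mom}, the density of $U_j$ is at most $C\gamma^{-2j}$, which is bounded as long as $j\kappa^3$ is bounded. In view of (\ref{tail}), $U_j$ then lies, with probability arbitrarily close to one, in a fixed finite union of compact intervals inside cells. Apply Lemma~\ref{l4} from time $j-\lfloor T/\kappa^2\rfloor$. It follows that $U_j$ is asymptotically uniform within each cell, uniformly for $j\kappa^3$ in compact subsets of $(0,\infty)$.

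\textit{Flux through a wall.} Fix $m$, and let $E_m=\beta(c_{m+1}^2-c_m^2)=4\pi\beta a_m$. Choose a smooth $\zeta$, equal to $1$ on $[a_m-1,a_m+1]$ and supported in $(a_m-2,a_m+2)$. Set
\[
\Phi(u)=\frac{\beta\kappa}2\int_{c_m}^u\frac{s\,ds}{w(s)^2},\qquad
f(u)=\int_{-\infty}^u\frac{\kappa\zeta e^{\Phi}}{w^2}.
\]
On $(c_m,c_{m+1})$ the measure $\kappa w^{-2}du$ concentrates at $a_m$, and its mass tends to $8\pi$. Hence, on the support of $\zeta$, $\Phi$ tends to $0$ to the left of the wall and to $E_m$ to its right. Moreover $f$ converges, boundedly and uniformly away from the wall, to a step at $a_m$ of height
\[
\int_0^{8\pi}e^{E_my/8\pi}dy=\frac{8\pi}{B(E_m)} .
\]
For $Z=\kappa\zeta e^\Phi$ we have $Z_*=O(\kappa)$, because $w\Phi'$ and $w^2\Phi''$ are bounded. Equation (\ref{gen}) gives
\[
(P-I)f=\kappa^3\zeta'e^\Phi+O(\kappa^4/w)
\]
on a fixed bounded interval, outside which $(P-I)f=0$. By the density bound and (\ref{wint}),
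\begin{equation}\label{flux}
\E f(U_n)-\E f(U_0)=\kappa^3\sum_{j<n}\E\big[(\zeta'e^\Phi)(U_j)\big]+O\big(\kappa\log(1/\kappa)\big)
\end{equation}
for bounded $n\kappa^3$.

Let $q_m(t)$ be the probability that $U_{\lfloor t/\kappa^3\rfloor}$ lies in the cell $m$. By (\ref{flux}), the functions $\sum_{l>m}q_l$ are asymptotically Lipschitz. Along a subsequence all the $q_m$ therefore converge locally uniformly, and by (\ref{tail}) the limits sum to one. The integral of $\zeta'$ is $1$ over the cell $m$ and $-1$ over the cell $m+1$. Using uniformity within cells, the limit of (\ref{flux}) is the integrated form of
\[
\frac{8\pi}{B(E_m)}\,\frac{d}{dt}\sum_{l>m}q_l=\frac{q_m-e^{E_m}q_{m+1}}{2\pi}.
\]
This is the forward equation of the process (\ref{rates}). The law of $M_t$ is its minimal nonnegative solution \cite{Norris} and has mass one, so it is the only probability solution with the given initial value.

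This proves (1) for the smoothed initial condition. By monotonicity, the chain started at $u_0$ lies between chains started uniformly on small intervals to the left and to the right of $u_0$. These have the same limit, so (1) follows.

\textit{Long times.} Let $\beta>0$. We have
\[
F(\theta,u+2\pi)-F(\theta,u)\le2\pi\gamma^2+2\pi\kappa(1-\gamma)\le2\pi .
\]
With monotonicity this gives $U_N(u+2\pi j)\le U_N(u)+2\pi j$ for integers $j\ge0$. Hence, for any integer $L$,
\[
U_N(u)\le U_N(c_L)+\max\{0,\,u-c_L+2\pi\},
\]
and so
\begin{equation}\label{lyap}
\E e^{U_N(u)/2}\le\big(1+e^{\pi-c_L/2}e^{u/2}\big)\,\E e^{U_N(c_L)/2}.
\end{equation}
Take $N=\lfloor T/\kappa^3\rfloor$. By (1) and (\ref{tail}), the last expectation tends, as $\kappa\to0$, to $\E e^{(c_{M_T}+Y)/2}$ with $M_0=L$. Reversibility bounds the probability of $M_T=m$ by $\pi_m/\pi_L$. By dominated convergence, this limit tends as $T\to\infty$ to a stationary value that does not depend on $L$.

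Choose first $L$ and then $T$ large. For small $\kappa$, (\ref{lyap}) becomes
\[
P^Ne^{u/2}\le\tfrac12e^{u/2}+C .
\]
Together with (\ref{tail}) and the symmetry, this gives $\sup_n\E e^{|U_n|/2}\le C$, uniformly in small $\kappa$.

Now let $g$ be bounded, continuous and increasing, and let $L$ and $T$ be arbitrary, with $N=\lfloor T/\kappa^3\rfloor$. For $n\ge N$, monotonicity and the last bound give
\[
P^Ng(c_{-L})-Ce^{-\pi L}\le\E g(U_n)\le P^Ng(c_L)+Ce^{-\pi L}.
\]
Let $\kappa\to0$, then $T\to\infty$, then $L\to\infty$. Both bounds tend to the stationary expectation of $g(c_M+Y)$. This proves convergence in law in (2), and the exponential bound gives convergence of the moments.

The limiting mean is the first expression in (\ref{theta}), which equals $-(2\beta)^{-1}\partial_\phi\log\sum_me^{-\beta c_m^2}$. By Poisson summation and Jacobi's triple product, the sum is a factor independent of $\phi$ times
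\[
\prod_{j\ge1}\Big(1+2e^{-(2j-1)/4\beta}\cos\phi+e^{-(2j-1)/2\beta}\Big).
\]
Taking the logarithmic derivative gives the second expression.
\end{proof}

Formula (\ref{theta}) has the following consequences. \textit{i.)} The current does not depend on the initial cell. \textit{ii.)} It has the sign of $\sin\phi$ for every $\beta>0$, so it reverses only at the symmetric values $\phi=0,\pi$. \textit{iii.)} It is of order $1/\xi=k/\kappa$, much larger than the momentum given by a single kick. As $\beta$ increases, $\xi\langle p\rangle$ passes from $\beta^{-1}e^{-1/4\beta}\sin\phi$ to the sawtooth equal to $\phi$ on $(-\pi,\pi)$. \textit{iv.)} For large $\beta$ and $|\phi|<\pi$, the variance of $\xi p$ approaches $\pi^2/3$. The mean then exceeds the standard deviation whenever $|\phi|>\pi/\sqrt3$. In this range the current is not masked by fluctuations, which is the requirement for a ratchet adopted in \cite{CAC}.

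\section{Conclusion}

For closely spaced strong kicks, the momentum of the deterministic ratchet follows a Markov chain over a polynomially long time. Without dissipation, one Bessel matrix sums all the correlations and gives both the saturated current and the diffusion constant. For small $k\xi$ these reduce to an arctangent staircase and to $D=k^3\xi/8$. In this limit the cubic law comes from the slow diffusion inside the walls, and does not require the cantori tentatively invoked in \cite{SM}.

With dissipation the current relaxes to a value that does not depend on the initial momentum. A damping as weak as $(k\xi)^3$ already confines the particle to a few cells and produces the current (\ref{theta}). The exponent in Theorem~\ref{t1} is probably not optimal and the constants are not explicit, so the theorems give no error bars at the moderate values of $k$ simulated in \cite{CAC}. The behavior of the noiseless map beyond the time window remains open.

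\begin{thebibliography}{99}
\bibitem{RW} A. B. Rechester and R. B. White, Phys. Rev. Lett. \textbf{44}, 1586 (1980).
\bibitem{Flach} S. Flach, O. Yevtushenko and Y. Zolotaryuk, Phys. Rev. Lett. \textbf{84}, 2358 (2000).
\bibitem{Reimann} P. Reimann, Phys. Rep. \textbf{361}, 57 (2002).
\bibitem{Schanz} H. Schanz, M.-F. Otto, R. Ketzmerick and T. Dittrich, Phys. Rev. Lett. \textbf{87}, 070601 (2001).
\bibitem{Mont} T. S. Monteiro, P. A. Dando, N. A. C. Hutchings and M. R. Isherwood, Phys. Rev. Lett. \textbf{89}, 194102 (2002).
\bibitem{Jones} P. H. Jones, M. Stocklin, G. Hur and T. S. Monteiro, Phys. Rev. Lett. \textbf{93}, 223002 (2004); arXiv:physics/0405046.
\bibitem{SM} M. M. A. Stocklin and T. S. Monteiro, Phys. Rev. E \textbf{74}, 026210 (2006); arXiv:physics/0408088. Their diffusion rate is $4D$ in our notation.
\bibitem{Carlo} G. G. Carlo, G. Benenti, G. Casati, S. Wimberger, O. Morsch, R. Mannella and E. Arimondo, Phys. Rev. A \textbf{74}, 033617 (2006).
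\bibitem{CAC} L. Cavallasca, R. Artuso and G. Casati, \emph{Directed deterministic classical transport: symmetry breaking and beyond}, arXiv:nlin/0703005.
\bibitem{KRW} C. F. F. Karney, A. B. Rechester and R. B. White, Physica D \textbf{4}, 425 (1982).
\bibitem{Feudel} U. Feudel, C. Grebogi, B. R. Hunt and J. A. Yorke, Phys. Rev. E \textbf{54}, 71 (1996).
\bibitem{Wang} J. Wang, T. S. Monteiro, S. Fishman, J. P. Keating and R. Schubert, Phys. Rev. Lett. \textbf{99}, 234101 (2007); arXiv:cond-mat/0702670.
\bibitem{Blum} A. Blumenthal, \emph{Statistical properties for compositions of standard maps with increasing coefficient}, arXiv:1710.09058.
\bibitem{BDZ} A. Blumenthal, J. De Simoi and K. Zhang, \emph{Diffusion limit for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{CCW} A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. \textbf{12}, 981 (1999).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes} (Springer, 1979), Sec. 11.2.
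\bibitem{Kall} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. (Springer, 2002), Chap. 23.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).
\bibitem{LJ} S. Lifson and J. L. Jackson, J. Chem. Phys. \textbf{36}, 2410 (1962).
\bibitem{box} P. Lafarge, H. Pothier, E. R. Williams, D. Esteve, C. Urbina and M. H. Devoret, Z. Phys. B \textbf{85}, 327 (1991).
\bibitem{Norris} J. R. Norris, \emph{Markov Chains} (Cambridge University Press, 1997), Sec. 2.8.
\end{thebibliography}

\end{document}
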